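\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\fBord}{\mathfrak{Bord}}
\newcommand{\Tang}{\mathsf{Tang}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\cMap}{\mathsf{cMap}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Lens}{\mathsf{Lens}}
\newcommand{\BO}{\mathsf{BO}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\colim}{\operatorname*{\mathsf{colim}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
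\newcommand{\bDelta}{\mathbf\Delta}
\newcommand{\bTheta}{\mathbf\Theta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cyc}[1]{\langle #1\rangle_t}

\begin{document}

\title{An $(\infty,\infty)$-categorical Pontryagin--Thom theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the parametrized Pontryagin--Thom theorem of Ayala and Francis from spaces to $(\infty,\infty)$-categories. Their simplicial space of submanifolds is the Street nerve of an $(\infty,\infty)$-category of tangles. For every finite $r$, the universal $(\infty,r)$-category receiving a functor from it is the space of maps to the Thom space. We identify its cores, and show that it is univalent only in codimension zero.
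\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth manifold $M$ with boundary and a rank-$k$ vector bundle $\xi$ over $B$. A \bit{codimension-$\xi$ submanifold} is a neat submanifold $W$ of codimension $k$, with a map of vector bundles $\nu_W\to\xi$ that is an isomorphism on fibers. The compact codimension-$\xi$ submanifolds of $\Delta^p\times M$ are the $p$-simplices of a simplicial topological space $\Bord^\xi_\bullet(M)$. Ayala and Francis \cite[Theorem 1.0.1]{AF} construct an equivalence
\begin{equation}\label{e.AF}
\bigl|\Bord^\xi_\bullet(M)\bigr|~\simeq~\cMap\bigl(M,\Th(\xi)\bigr)~,
\end{equation}
natural for open embeddings in $M$. Here $\cMap$ denotes the colimit, over compact subsets of $M$, of the spaces of maps supported in that subset.

Geometric realization makes every cobordism invertible. This paper is about the structure that is present before that step.
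\begin{itemize}
\item[] {\bf Question.} {\it Is $\Bord^\xi_\bullet(M)$ the nerve of an $(\infty,\infty)$-category of tangles? If so, what universal property does the mapping space have with respect to it?}
\end{itemize}
The first half is posed in \cite[Remark 1.0.2]{AF}. There the authors expect that $\Bord^\xi_\bullet(M)$ extends to the category of orientals and presents an $(\infty,\infty)$-category, that this fails to be univalent, and that it is a colimit of finite tangle categories. We establish all three expectations, for all $M$ and $\xi$, apart from the trivial exceptions to the second.

A \bit{flagged $(\infty,\infty)$-category} is a presheaf of spaces on Joyal's category $\bTheta$ that satisfies the Segal conditions. Its \bit{Street nerve} is the simplicial space of functors to it from the orientals $\cO_\bullet$. An \bit{$(\infty,r)$-category} is a univalent flagged $(\infty,\infty)$-category whose cells of dimension greater than $r$ are invertible.

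\begin{theorem}[Categorical Pontryagin--Thom]\label{thm.main}
There is a flagged $(\infty,\infty)$-category $\fBord^\xi(M)$, functorial for open embeddings in $M$, with the following properties.
\begin{enumerate}
\item There is a natural equivalence of simplicial spaces
\[
\Map\bigl(\cO_\bullet,\fBord^\xi(M)\bigr)~\simeq~\Bord^\xi_\bullet(M)~.
\]
In particular, $\Bord^\xi_\bullet(M)$ extends to a presheaf on the category of orientals that satisfies the descent conditions of Gepner and Heine \cite{GH}.

\item There is a natural functor $\fBord^\xi(M)\to\cMap(M,\Th(\xi))$ such that, for every finite $r$ and every $(\infty,r)$-category $X$, restriction is an equivalence
\[
\Map\bigl(\cMap(M,\Th(\xi)),X\bigr)\xrightarrow{~\simeq~}\Map\bigl(\fBord^\xi(M),X\bigr)~.
\]

\item The $r$-core of $\fBord^\xi(M)$ is the $r$-fold Segal space $\Tang^\xi_r(M)$ of codimension-$\xi$ tangles in $\RR^r\times M$ (Definition~\ref{d.tang}), and
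\[
\colim_{r\geq0}~\Tang^\xi_r(M)~\simeq~\fBord^\xi(M)~.
\]

\item If $M$ and $B$ are nonempty, then $\fBord^\xi(M)$ is univalent if and only if $k=0$.
\end{enumerate}
\end{theorem}

Thus the Street nerve of $\fBord^\xi(M)$ and its classifying space recover the two sides of~(\ref{e.AF}). We use~(\ref{e.AF}) only to name the classifying space in statement~(2), and we do not reprove it. We also confirm the expectation of \cite[\S5.3]{AF} on fibrancy.

\begin{theorem}\label{thm.Reedy}
The simplicial topological space $\Bord^\xi_\bullet(M)$ is Reedy fibrant.
\end{theorem}

The main difficulty is statement~(1). Composing cells requires collars, but the usual collars on simplices are not compatible with degeneracies. Our solution is to place the vertices of $\Delta^p$ on the moment curve and to allow them to collide. Each $j$-face is then a graph over the first $j$ coordinates, so the remaining coordinates supply a collar for it. Being collared in this sense is an open condition, even at a collision. The result is a simplicial object $\cC_\bullet$ of collared tangles, with maps
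\[
\Bord^\xi_\bullet(M)\longleftarrow\|\cC_\bullet\|\longrightarrow\Map\bigl(\cO_\bullet,\fBord^\xi(M)\bigr)~.
\]

In {\bf \S\ref{sec.families}}, we introduce globular families of submanifolds and prove that restriction to the boundary lifts concordances. In {\bf \S\ref{sec.category}}, we construct $\fBord^\xi(M)$ and identify its cores. In {\bf \S\ref{sec.nerve}}, we construct the two maps above and show that both are equivalences. In {\bf \S\ref{sec.invertible}}, we study invertible cells and prove statements~(2) and~(4). Theorem~\ref{thm.Reedy} is proved in {\bf \S\ref{sec.Reedy}}.

\begin{remark}
No model for the finite tangle categories is fixed in \cite{AF}; we use the collared $r$-fold Segal space. Suppose that $M=\RR^k$ and that $\xi$ is the base-change of a stable bundle $\widetilde B\to\BO$. For a tangle $W\subset\RR^r\times\RR^k$, the sum $TW\oplus\nu_W$ is trivialized. So a $\xi$-structure on $W$ amounts to a lift of $-TW$ to $\widetilde B$, which is the tangential structure $\zeta_r$ of \cite[Remark 1.0.2]{AF}. Statement~(3) is then the colimit formula proposed there. We make no claim about the tangle hypothesis, which concerns monoidal functors out of the individual categories $\Tang^\xi_r(\RR^k)$.
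\end{remark}

\subsection{The stable theorem from the unstable theorem}

Let $\boldsymbol\xi$ be a stable vector bundle, given by rank-$k$ bundles $\xi_k$ and fiberwise isomorphisms $\xi_k\oplus\epsilon^1\to\xi_{k+1}$. Set $\fBord^{\boldsymbol\xi}:=\colim_k\fBord^{\xi_k}(\RR^k)$, the colimit being taken along $W\mapsto W\times\{0\}$.

\begin{cor}\label{cor.stable}
The presheaf $\fBord^{\boldsymbol\xi}$ is a flagged $(\infty,\infty)$-category. For every finite $r$, the universal $(\infty,r)$-category receiving a functor from it is the space $\Omega^\infty\Th(\boldsymbol\xi)$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor.stable} from Theorem~\ref{thm.main}]
All of our constructions commute with $W\mapsto W\times\{0\}$, and filtered colimits preserve the Segal conditions. By statement~(2), the universal $(\infty,r)$-category is $\colim_k|\Bord^{\xi_k}_\bullet(\RR^k)|$. This is $\Omega^\infty\Th(\boldsymbol\xi)$ by \cite[\S1.1]{AF}.
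\end{proof}

\subsection{Comparison to preceding works}

Simplicial models of bordism originate with Quinn \cite{Qu}, and the version used here is that of \cite{AF}. Hedenlund and Oldervoll \cite{HO} and Blakey and Keenan \cite{BK} have since given multiplicative refinements of the stable Pontryagin--Thom theorem. The latter record as an expectation that an $(\infty,\infty)$-category of stably structured cobordisms has classifying space $\Omega^\infty\Th(\boldsymbol\xi)$. Corollary~\ref{cor.stable} proves this for our model.

The closest precedent we know for statement~(1) is Verity's observation, reported in \cite{Ri}, that a Kan complex of piecewise linear cobordisms can be marked so as to become a complicial set. Such objects model $(\infty,\infty)$-categories by work of Loubaton \cite{Lo}. We use no markings, and we recover the full simplicial space of smooth embedded tangles, including the homotopy type of each level. Finite tangle categories are constructed in \cite{Lu,CS,SP}.

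The mechanism behind statement~(2), that duals in all dimensions force invertibility, is due to Cheng \cite{Ch}. Its effect on the infinite cobordism category is noted in \cite{GH}; see \cite{ORW} for the general picture. Lurie \cite[Warning 2.2.8]{Lu} observed that Whitehead torsion obstructs univalence for abstract cobordisms. Statement~(4) realizes this obstruction in every positive codimension.

Several of our tools are borrowed. The relation between orientals and cyclic polytopes is due to Kapranov and Voevodsky \cite{KV}, and Lemma~\ref{l.cyclic} is a version in families of Gale's evenness criterion \cite{Ga}. Our lenses are close to the framed cells of Dorn and Douglas \cite{DD}. Composing only those cells whose supports are in order follows Segal's use of partial monoids \cite{Se}. We handle families in the manner of Madsen and Weiss \cite{MW}, and \S\ref{sec.Reedy} follows the method of Palais \cite{Pa}.

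\subsection*{Terminology}
\begin{itemize}
\item A strict $\omega$-category is a set of cells with source and target operators $d_j^-,d_j^+$ and compositions $c*_jc'$, defined when $d_j^+c=d_j^-c'$. We regard it as a flagged $(\infty,\infty)$-category through its nerve on $\bTheta$. The $n$-globe is $D_n$, and its boundary is $\partial D_n$.

\item For a subcomplex $K\subset\Delta^p$, the strict $\omega$-category $\cO(K)$ is freely generated by the faces of $K$ \cite{St}, and $\cO_p=\cO(\Delta^p)$. The source of a face $\sigma$ is a composite of proper faces of $\sigma$, among which every odd facet occurs. The same holds for the target and the even facets.

\item An $n$-cell of $X$ is \bit{invertible} if it is an equivalence in the Segal space $[m]\mapsto X(D_n\sqcup_{D_{n-1}}\cdots\sqcup_{D_{n-1}}D_n)$, with $m$ copies of $D_n$. The invertible cells form a union of components of $X(D_n)$. We call $X$ \bit{univalent} if each map $X(D_{n-1})\to X(D_n)$ is an equivalence onto these components.

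\item Spaces are regarded as constant presheaves on $\bTheta$. The \bit{classifying space} $|X|:=\colim_{\bTheta^{\op}}X$ is left adjoint to this inclusion.
\end{itemize}

\section{Globular families of tangles}\label{sec.families}

From now on we omit $M$ and $\xi$ from most of the notation. Every construction below is natural for open embeddings in $M$.

\subsection{Sheaves on manifolds}

A \bit{sheaf} is a sheaf of sets on smooth manifolds without boundary. A sheaf $\cX$ has a representing space $\|\cX\|$, the realization of its values on the extended simplices. A map of sheaves is an \bit{equivalence} if it induces one on representing spaces. A \bit{concordance} is a section over $T\times\RR$ that is independent of the second coordinate $s$ near $T\times(-\infty,0]$ and near $T\times[1,\infty)$. We often give a concordance by a formula in $s\in[0,1]$, leaving a reparametrization implicit.

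\begin{fact}[{\cite[Propositions 2.17, 2.18 and A.6]{MW}}]\label{f.MW}
Let $\cX\to\cY$ be a map of sheaves.
\begin{enumerate}
\item The set $\pi_0\|\cX\|$ is the set of concordance classes of sections over a point.
\item Suppose the following holds for every closed subset $A\subset T$, every $y\in\cY(T)$, and every lift of $y$ near $A$: there is a concordance, constant near $A$, from $y$ to the image of a section of $\cX(T)$ that agrees with the lift near $A$. Then the map is an equivalence.
\item Suppose the map \bit{lifts concordances}, meaning that every lift of the initial value of a concordance extends to a lift of the concordance. Then $\|-\|$ carries every pullback square along it to a homotopy pullback square.
\end{enumerate}
\end{fact}

\begin{lemma}\label{l.absorb}
Let the additive sheaf of smooth real functions act on a sheaf $\cY$. Let $\cX\subset\cY$ be a subsheaf preserved by the non-negative functions. Suppose each section of $\cY$ is locally carried into $\cX$ by some non-negative constant. Then $\cX\to\cY$ is an equivalence.
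\end{lemma}

\begin{proof}
Let $y\in\cY(T)$ lie in $\cX$ near $A$. Choose an open cover $(O_a)$ of $T$ and constants $c_a\geq0$ with $c_a\cdot y\in\cX(O_a)$. We may assume that $c_0=0$, and that only $O_0$ meets some neighborhood of $A$. Average the $c_a$ with a partition of unity to obtain a function $\lambda$. Near any point, $\lambda\geq c_a$ for some $O_a$ containing that point. So $\lambda\cdot y\in\cX(T)$, and $(s\lambda)\cdot y$ is the concordance required by Fact~\ref{f.MW}(2).
\end{proof}

\subsection{Families of submanifolds}

\begin{definition}
Let $T$ be a manifold, $C$ a manifold with corners, and $O\subset T\times C$ an open subset. A \bit{$T$-family on $O$} is a subset $W\subset O\times M$, proper over $O$, with a continuous fiberwise isomorphism $\nu_W\to\xi$. Near each of its points, $W$ must be the zero set of a smooth map $F$ to $\RR^k$ that is a submersion on each open face of each slice $\{\tau\}\times C\times M$.
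\end{definition}

Let $L\subset T_cC$ be a linear subspace. We say $W$ is \bit{transverse to $L$} at $(\tau,c)$ if, at each point $(\tau,c,y)\in W$, the map $dF$ is surjective on the sum of $L$ with the tangent space of the open face of $M$ through $y$. By properness, this is an open condition on $(\tau,c,L)$. If $W$ is invariant in a direction $v$, then it is transverse to $L$ exactly when it is transverse to $L+\RR v$.

Let $\phi\colon O'\to O$ be a smooth map covering a map $T'\to T$. The pullback $\phi^*W$ is a $T'$-family provided $W$ is transverse to the images under $d\phi$ of the tangent spaces of the open faces of the slices. Pullback is strictly functorial. It is always defined along fiberwise submersions between manifolds without corners.

Let $\cQ_p(T)$ be the set of $T$-families on $T\times\Delta^p$. These sets form a simplicial sheaf.

\begin{lemma}\label{l.smooth}
There is an equivalence of simplicial spaces $\|\cQ_\bullet\|\simeq\Bord^\xi_\bullet(M)$.
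\end{lemma}

\begin{proof}
We recall the topology from \cite[\S3.1 and \S5.2]{AF}. The space $\Sub^k(\Delta^p\times M)$ of compact neat submanifolds has charts given by smooth sections of normal bundles, through tubular neighborhoods. Over it, $\Bord^\xi_p(M)$ is a fiber bundle whose fiber over $W$ is the space of fiberwise isomorphisms $\nu_W\to\xi$.

Thus $\cQ_p$ is a subsheaf of the sheaf of continuous maps to $\Bord^\xi_p(M)$, whose representing space is equivalent to $\Bord^\xi_p(M)$. It consists of the maps whose projection to $\Sub^k$ is smooth in these charts. By the usual chart-by-chart approximation, a continuous map $T\to\Sub^k$ that is smooth near $A$ is homotopic to a smooth one, relative to a neighborhood of $A$. This homotopy lifts to the fiber bundle, so Fact~\ref{f.MW}(2) applies. The inclusions of subsheaves respect the simplicial structure.
\end{proof}

\subsection{Supports and boundaries}

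Given $T$, put $Z_j:=T\times\RR^j$ and $Z:=T\times\prod_{j\geq1}\RR$, with coordinates $x_1,x_2,\dots$. We write $\pi_j$ for every projection onto $Z_j$. A point of $Z_{j+1}$ is \bit{above} a subset $S\subset Z_{j+1}$ if its last coordinate is strictly greater than that of every point of $S$ in the same fiber over $Z_j$. This is vacuous if there are no such points. The term \bit{below} is defined likewise. We write $S<S'$ if every point of $S'$ is above $S$.

Let $\cE^j\to Z$ be the base-change along $\pi_j$ of the \'etale space of germs of $T$-families on $Z_j$. Pulling back families gives open inclusions
\[
\cE^0\subset\cE^1\subset\cdots\subset\cE:=\bigcup_j\cE^j~.
\]
So a germ lies in $\cE^j$ if it is independent of $x_{j+1},x_{j+2},\dots$. Such a germ at $z$ can be \bit{transported} to any $z'$ with $\pi_jz'=\pi_jz$. If a continuous section takes values in $\cE^j$ along a connected subset of a fiber of $\pi_j$, then those values are transports of one another. In particular, a $T$-family $W$ on $Z_n$ is the same as a continuous section $z\mapsto W(z)$ of $\cE^n$.

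\begin{definition}
For $j\geq1$, the \bit{$j$-support} $S_j(W)\subset Z_j$ is the closure of $\pi_j\{z\mid W(z)\notin\cE^{j-1}\}$. A $T$-family on $Z_n$ is \bit{globular} if each of its supports is proper over $T$. Globular families form sheaves $\cG_0\subset\cG_1\subset\cdots$, and we put $\cG(T):=\bigcup_n\cG_n(T)$.

For $W\in\cG(T)$, define $d_j^\pm W\in\cG_j(T)$ as follows. Its germ at $z$ is the transport of $W(z')$, where $\pi_jz'=\pi_jz$ and $\pm x_{j+1}(z')$ is large.
\end{definition}

\begin{observation}\label{o.key}
Let $W\in\cG(T)$.
\begin{enumerate}
\item The set $S_{j+1}(W)$ projects into $S_j(W)$, and $S_i(d_j^\pm W)\subset S_i(W)$.
\item If $\pi_{j+1}z$ is above $S_{j+1}(W)$, then $W$, $d_j^+W$, and all $d_i^\pm W$ with $i>j$ have the same germ at $z$. The same holds with ``below'' and $d_j^-W$.
\item The composite $d_i^\epsilon d_j^\delta$ equals $d_i^\epsilon$ if $i<j$, and equals $d_j^\delta$ if $i\geq j$.
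\end{enumerate}
\end{observation}

\subsection{Boundary restriction}

Let $\partial\cG_n$ be the sheaf of pairs in $\cG_{n-1}$ that have the same $d^-_{n-2}$ and the same $d^+_{n-2}$. Here $\partial\cG_1=\cG_0\times\cG_0$ and $\partial\cG_0=\ast$. There is a boundary map $\partial=(d^-_{n-1},d^+_{n-1})\colon\cG_n\to\partial\cG_n$.

Let $\Omega\subset\RR^n$ be either $\RR^n$ or the interior of an $n$-dimensional convex polytope. Let $\cG_n^\Omega\subset\cG_n$ and $\partial\cG_n^\Omega\subset\partial\cG_n$ be the subsheaves on which each $i$-support lies in $T\times\pi_i\Omega$.

\begin{lemma}\label{l.lift}
The map $\partial\colon\cG_n^\Omega\to\partial\cG_n^\Omega$ lifts concordances. The inclusions $\cG_n^\Omega\subset\cG_n$ and $\partial\cG_n^\Omega\subset\partial\cG_n$ are equivalences.
\end{lemma}

\begin{proof}
For the second statement, apply Lemma~\ref{l.absorb} to the action in which $\lambda$ contracts $\RR^n$ by the factor $e^{-\lambda}$ towards a point of $\Omega$. The first statement is trivial for $n=0$, so assume $n\geq1$.

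Let $W\in\cG_n^\Omega(T)$, and let $h=(h^-,h^+)$ be a concordance starting at $\partial W$. Write $d^\pm_{n-1}h:=h^\pm$, and for $j<n-1$ write $d_j^\pm h$ for the common value of $d_j^\pm$ on $h^-$ and $h^+$. Choose a smooth proper convex function $b\colon\Omega\to[0,\infty)$, and put $b=\infty$ off $\Omega$. For instance, take $|x|^2$ or a logarithmic barrier function. Choose a smooth function $L>\min b$ on $T$, and put $U:=\{b<L\}\subset Z_n$. We take $L$ so large that, for all $i$, the set $U_i:=\pi_iU$ contains $S_i(W)$ and contains $S_i(h^\pm)$ at all times $s$.

We first assemble $h$ into one family $h^\partial$ off $U$. For $z\notin U$, let $j=j(z)<n$ be the largest index with $\pi_jz\in U_j$. By convexity, $\pi_{j+1}z$ is either above or below $U_{j+1}$. Accordingly, define the germ of $h^\partial$ at $(s,z)$ to be that of $d_j^+h$ or of $d_j^-h$. A nearby point $z'\notin U$ has $j(z')\geq j$, and it lies on the same side if $j(z')=j$. So Observation~\ref{o.key}(2) shows that $h^\partial=d_j^\pm h$ near $(s,z)$. Hence $h^\partial$ is a family on $\{b>L\}$. The same observation shows that it agrees with $W$ at $s=0$.

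Choose a smooth function $\kappa\colon T\times\RR\to[0,1]$, equal to $0$ near $s\leq0$ and to $1$ near $s\geq1$, such that substituting $\kappa$ for $s$ does not change $h$. Let $\chi:=\beta(b-L)$, where $\beta$ is a smooth step function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty]$. Define $H$ to be $W$ on $\{b<L+1\}$. On $\{b>L\}$, define it to be the pullback of $h^\partial$ along
\[
(\tau,s,x)\longmapsto\bigl(\tau,~\kappa(\tau,s)\chi(\tau,x),~x\bigr)~.
\]

We check transversality for fixed $(\tau,s)$. Where $\kappa\,d_x\chi=0$, the graph of $\kappa\chi$ is tangent to a slice of constant time, to which $h^\partial$ is transverse. At any other point $z$, let $i$ be the last index with $\partial b/\partial x_i\neq0$. By convexity, $z$ minimizes $b$ on its fiber over $Z_i$. So $\pi_iz\notin U_i$, and $h^\partial$ is independent of $x_i$ near $z$. The direction $x_i$ and the tangent space of the graph together span $\RR\times\RR^n$. This gives transversality.

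The two definitions of $H$ agree on the overlap, and $H=h^\partial$ on $\{b>L+2\}$. Therefore $S_i(H)$ lies over $\pi_i\{b\leq L+2\}$, and $\partial H=h$. So $H$ is the required lift.
\end{proof}

\begin{cor}\label{c.lift}
Each map $d_j^\pm\colon\cG_n\to\cG_j$ with $j<n$ lifts concordances.
\end{cor}

\begin{proof}
The map $d^\pm_{n-1}$ is $\partial\colon\cG_n\to\partial\cG_n$ followed by a base-change of $\partial\colon\cG_{n-1}\to\partial\cG_{n-1}$. The other maps are composites of such.
\end{proof}

\section{The $(\infty,\infty)$-category of tangles}\label{sec.category}

In this section we construct $\fBord^\xi(M)$ from a partially defined composition of globular families, and we prove Theorem~\ref{thm.main}(3).

\subsection{Composition}

\begin{definition}
Two families $W,W'\in\cG(T)$ are \bit{$j$-composable} if $d_j^+W=d_j^-W'$ and $S_{j+1}(W)<S_{j+1}(W')$. Their composite $W*_jW'$ is $W$ at the points $z$ with $\pi_{j+1}z$ below $S_{j+1}(W')$, and is $W'$ at the points with $\pi_{j+1}z$ above $S_{j+1}(W)$.
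\end{definition}

These two sets of points form an open cover of $Z$. On their intersection both families equal $d_j^+W$, by Observation~\ref{o.key}(2). So the composite is well defined, and
\begin{equation}\label{e.supp}
S_i(W*_jW')\subset S_i(W)\cup S_i(W')~,\qquad\text{with equality for }i>j~.
\end{equation}

\begin{observation}\label{o.group}
Let $\mathbb A(T)$ be the subgroup of $\prod_{z\in Z}\ZZ[\cE_z]$ generated by $\cG(T)$. The formula defining $d_j^\pm$ extends linearly to $\mathbb A(T)$. By Observation~\ref{o.key}(3), the operations $a*_ja':=a+a'-d_j^+a$ make $\mathbb A(T)$ a strict $\omega$-category. By Observation~\ref{o.key}(2), they agree with the composition above on composable families.
\end{observation}

\begin{definition}
Let $P$ be a strict $\omega$-category. A section of the sheaf $\cB(P)$ over $T$ is a map $c\mapsto W_c$ from $P$ to $\cG(T)$ that commutes with the operators $d_j^\pm$ and has the following property: whenever $c*_jc'$ is defined, $W_c$ and $W_{c'}$ are $j$-composable with composite $W_{c*_jc'}$. We define
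\[
\fBord^\xi(M)\colon\bTheta^{\op}\longrightarrow\mathsf{Spaces}~,\qquad\theta\longmapsto\|\cB(\theta)\|~.
\]
\end{definition}

The sheaf $\cB(P)$ is contravariantly functorial in $P$. We have $\cB(D_n)=\cG_n$ and $\cB(\partial D_n)=\partial\cG_n$. Restricting along all functors $\theta\to P$ gives a map, natural in $P$,
\begin{equation}\label{e.unit}
\|\cB(P)\|\longrightarrow\lim_{\theta\to P}\|\cB(\theta)\|=\Map\bigl(P,\fBord^\xi(M)\bigr)~.
\end{equation}

\subsection{The Segal condition}

An object $\theta=[m](\theta_1,\dots,\theta_m)$ of $\bTheta$ is free on a globular set of generators. We give each $n$-dimensional generator $e$ an \bit{address} $a(e)\in\ZZ^n$. The objects $0,\dots,m$ have the empty address. The generator arising from a generator $e$ of $\theta_i$ has address $(i,a(e))$. Thus $a(d_j^\pm e)$ consists of the first $j$ entries of $a(e)$.

Let $\cL(\theta)$ be the sheaf of tuples $(W_e)$, indexed by the generators, that are compatible with the operators $d_j^\pm$. It is the iterated fiber product of sheaves $\cG_n$ that appears in the Segal condition. Call a tuple \bit{ordered} if $S_{j+1}(W_e)<S_{j+1}(W_{e'})$ whenever $a(e)$ and $a(e')$ agree in their first $j$ entries and $a_{j+1}(e)<a_{j+1}(e')$.

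\begin{lemma}\label{l.ordered}
Restriction to generators identifies $\cB(\theta)$ with the subsheaf of ordered tuples in $\cL(\theta)$.
\end{lemma}

\begin{proof}
Restriction is injective, since every cell is a composite of generators. Given $e,e'$ as above, there is a $j$-composable string of generators $e=e_0,\dots,e_l=e'$. For a section of $\cB(\theta)$, the family attached to $e_0*_j\cdots*_je_{l-1}$ is $j$-composable with $W_{e'}$. By~(\ref{e.supp}), the tuple is ordered.

Conversely, an ordered tuple extends uniquely to a functor $c\mapsto W_c$ from $\theta$ to $\mathbb A(T)$. We claim that, for any expression of $c$ as a composite of generators, $W_c$ lies in $\cG(T)$ and $S_i(W_c)$ is covered by the $i$-supports of the factors. We use induction on the number of factors. By~(\ref{e.supp}) and Observation~\ref{o.group}, it suffices to prove the following, which also completes the proof of the lemma: if $c$ and $c'$ satisfy the claim and $c*_jc'$ is defined, then $S_{j+1}(W_c)<S_{j+1}(W_{c'})$.

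Let $e$ and $e'$ be factors of $c$ and $c'$. Suppose $y\in S_{j+1}(W_e)$ and $y'\in S_{j+1}(W_{e'})$ lie over the same point of $Z_j$. If the addresses first differed in an entry $l\leq j$, then $\pi_ly$ would lie in the disjoint sets $S_l(W_e)$ and $S_l(W_{e'})$. So the addresses agree in their first $j$ entries.

It follows that $a_{j+1}(e)<a_{j+1}(e')$. For $j=0$, this holds because $c$ ends at the object where $c'$ begins. For $j>0$, pass to the components of $c$ and $c'$ in $\theta_{a_1(e)}$, which are $(j-1)$-composable, and use induction on $j$. Since the tuple is ordered, $y$ is below $y'$.
\end{proof}

\begin{prop}\label{p.segal}
The presheaf $\fBord^\xi(M)$ is a flagged $(\infty,\infty)$-category.
\end{prop}

\begin{proof}
By Corollary~\ref{c.lift} and Fact~\ref{f.MW}(3), the target of the Segal map for $\theta$ is $\|\cL(\theta)\|$. Let a function $\lambda$ act on $\cL(\theta)$ by translating each $W_e$ by the vector $\lambda\,a(e)$. This respects the operators $d_j^\pm$. Non-negative functions preserve ordered tuples. Supports are bounded locally in $T$, so locally a large constant makes any tuple ordered. By Lemmas~\ref{l.ordered} and~\ref{l.absorb}, the map $\cB(\theta)\to\cL(\theta)$ is an equivalence.
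\end{proof}

\subsection{Cores}

The \bit{$r$-core} of a flagged $(\infty,\infty)$-category $X$ is its restriction to $\bTheta_r$. We regard it as a presheaf on $\bTheta$ by precomposing with the left adjoint $\bTheta\to\bTheta_r$. At each $\theta$ the sequence of cores is eventually constant with value $X(\theta)$, so $X$ is the colimit of its cores. Restriction along the standard functor $\delta\colon\bDelta^r\to\bTheta_r$ identifies Segal presheaves on $\bTheta_r$ with $r$-fold Segal spaces \cite{Ha}.

\begin{definition}\label{d.tang}
The $r$-fold simplicial space $\Tang^\xi_r(M)$ is represented in degree $\mathbf m=(m_1,\dots,m_r)$ by the following sheaf. A section consists of a family $W\in\cG_r(T)$ and a \bit{grid} of smooth functions $t^j_0\leq\dots\leq t^j_{m_j}$ on $T$, for $1\leq j\leq r$. On $S_j(W)$, the coordinate $x_j$ must lie in one of the open intervals $(t^j_{i-1},t^j_i)$. The simplicial operators reindex the grid. When an outermost hyperplane $x_j=t^j_i$ is discarded, the part of $W$ beyond the new outermost one is replaced by a cylinder.
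\end{definition}

In other words, $W$ is cylindrical in the directions $x_j,\dots,x_r$ along each hyperplane $x_j=t^j_i$. This is the collared form of the tangle categories of \cite{Lu,CS,SP}.

\begin{proof}[Proof of Theorem~\ref{thm.main}(3)]
Let $\theta=\delta(\mathbf m)$. Cut $W$ along the grid, and extend each piece by cylinders. This identifies the sections in Definition~\ref{d.tang} with pairs consisting of a tuple $(W_e)\in\cL(\theta)(T)$ and a grid, such that
\[
t^j_{a_j(e)-1}<x_j<t^j_{a_j(e)}\qquad\text{on }S_j(W_e)~.
\]
Such a tuple is ordered. Its composite over any box of the grid is the corresponding piece of $W$. So forgetting the grid defines a map to $\cB(\delta(\mathbf m))$ that is natural in $\mathbf m$.

Let $\cX\subset\cL(\theta)$ be the subsheaf of tuples that locally admit a grid. The grids for a given tuple form a convex set, so they can be patched by partitions of unity. By Fact~\ref{f.MW}(2), forgetting the grid is an equivalence onto $\cX$.

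The action in the proof of Proposition~\ref{p.segal} preserves $\cX$ for $\lambda\geq0$, since we may replace $t^j_i$ by $t^j_i+\lambda i$. Locally, a large constant $\lambda$ carries any tuple into $\cX$, with grid $t^j_i=\lambda(i+\frac12)$. So $\cX\to\cL(\theta)$ is an equivalence, and hence so is $\cX\to\cB(\theta)$.
\end{proof}

\section{The Street nerve}\label{sec.nerve}

In this section we prove Theorem~\ref{thm.main}(1). The categorical input is Campion's pasting theorem, of which we need two cases.

\begin{fact}[{\cite[Theorem C]{Ca}}]\label{f.paste}
Let $K=K'\cup\sigma$ be a subcomplex of $\Delta^p$, obtained from a subcomplex $K'$ by adding one face $\sigma$ of dimension $n$. Then the pushouts of strict $\omega$-categories
\[
\cO(K)=\cO(K')\sqcup_{\partial D_n}D_n
\qquad\text{and}\qquad
\partial D_{n+1}=D_n\sqcup_{\partial D_n}D_n
\]
are also pushouts of flagged $(\infty,\infty)$-categories.
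\end{fact}

\subsection{Lenses}

For a subset $R\subset Z$, put $R_j:=\pi_jR$.

\begin{definition}
An \bit{$n$-lens} is a closed subset $R\subset Z$ with $R_0=T$ that satisfies the following conditions.
\begin{itemize}
\item For each $j\geq1$, there are continuous functions $f_j^-\leq f_j^+$ on $R_{j-1}$ such that $R_j=\{f_j^-\leq x_j\leq f_j^+\}$.
\item For each $j\geq0$, the map $\pi_j$ is injective on $d_j^\pm R:=\{z\in R\mid x_{j+1}=f^\pm_{j+1}\}$.
\item The map $\pi_n$ is injective on $R$.
\end{itemize}
We put $R_j^\circ:=\{f_i^-<x_i<f_i^+\text{ for all }i\leq j\}$, an open subset of $Z_j$.
\end{definition}

A lens is proper over $T$. By the second condition, it has exactly one point over each point of $\pi_{j+1}(d_j^\pm R)$. It follows that $d_j^\pm R$ is a $j$-lens, and that the identities of Observation~\ref{o.key}(3) hold.

Suppose $d_j^+R=d_j^-R'$. Then $R_j=R'_j$, and the top of $R_{j+1}$ is the bottom of $R'_{j+1}$. Over this common wall, $R$ and $R'$ both coincide with $d_j^+R$. So their functions $f_i^\pm$ glue for $i>j+1$, and $R\cup R'$ is a lens. Its $j$-source is $d_j^-R$ and its $j$-target is $d_j^+R'$. For $i>j$, we have $d_i^\pm(R\cup R')=d_i^\pm R\cup d_i^\pm R'$. The unit, associativity and interchange laws are automatic for unions. So lenses form a strict $\omega$-category $\Lens(T)$ in which every composition is union.

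A \bit{decoration} of $R$ is a continuous section $w\colon R\to\cE$ with $w(d_j^\pm R)\subset\cE^j$ for all $j$.

\begin{lemma}\label{l.extend}
Let $R$ be an $n$-lens. Restriction to $R$ is a bijection
\[
\bigl\{W\in\cG_n(T)\mid S_j(W)\subset R_j^\circ\text{ for all }j\bigr\}\longrightarrow\{\text{decorations of }R\}~.
\]
Its inverse $w\mapsto\overline w$ commutes with the operators $d_j^\pm$ and with pullback in $T$. If $d_j^+R=d_j^-R'$, and $w$ and $w'$ are decorations of $R$ and $R'$ that agree there, then $\overline w$ and $\overline{w'}$ are $j$-composable with composite $\overline{w\cup w'}$.
\end{lemma}

\begin{proof}
Define a continuous retraction $\mathsf r\colon Z\to R$ one coordinate at a time, by moving $x_j$ to the nearest point of the interval $[f_j^-,f_j^+]$ over the coordinates already chosen. For $z\in Z$, let $j=j(z)\leq n$ be the largest index with $\pi_jz\in R_j^\circ$. Then $\pi_j\mathsf r(z)=\pi_jz$, and $\mathsf r(z)$ lies in $d_j^-R$ or $d_j^+R$.

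If $W$ belongs to the domain, then $W|_R$ is a decoration. Moreover, $W$ takes values in $\cE^j$ along the segment from $z$ to $\mathsf r(z)$. So $W(z)$ is the transport of $W(\mathsf r(z))$, and restriction is injective.

Given a decoration $w$, define $\overline w(z)$ to be the transport of $w(\mathsf r(z))$. Near $\mathsf r(z)$, the section $w$ agrees with a family $g$ defined near $\pi_jz$ in $Z_j$. Suppose $\pi_{j+1}z'$ is close to $\pi_{j+1}z$. Then $j(z')\geq j$. Also $\mathsf r(z')$ is close to $\mathsf r(z)$, since $R$ is proper over $R_{j+1}$ and has only one point over $\pi_{j+1}\mathsf r(z)$. Hence $\overline w=g$ on the preimage of a neighborhood of $\pi_{j+1}z$. This shows that $\overline w$ is continuous and that $S_i(\overline w)\subset R_i^\circ$ for all $i$. So restriction is surjective.

In the last statement, the families are composable because $R^\circ_{j+1}<(R')^\circ_{j+1}$. All the asserted equalities follow from injectivity. In each case, both sides satisfy the support condition for the relevant lens, by~(\ref{e.supp}) or Observation~\ref{o.key}, and they restrict to the same decoration.
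\end{proof}

\subsection{Cyclic simplices}

Let $\gamma(u):=(u,-u^2,u^3,-u^4,\dots)$. Let $\cT_p$ be the sheaf of tuples $t=(t_0\leq\dots\leq t_p)$ of smooth functions. For $t\in\cT_p(T)$, let
\[
\gamma_t\colon T\times\Delta^p\longrightarrow Z
\]
be the fiberwise affine map that sends the $i$th vertex to $\gamma(t_i)$. For a face or a subcomplex $K$, put $\cyc K:=\gamma_t(T\times K)$. By the Vandermonde determinant, $\pi_j$ is injective on $\cyc\rho$ for each $j$-face $\rho$.

Let $\sigma$ be a face and let $j<\dim\sigma$. Let $\sigma_j^+$ be the set of $j$-faces $\rho\subset\sigma$ such that each vertex of $\sigma$ outside $\rho$ is preceded by an even number of vertices of $\rho$. Define $\sigma_j^-$ in the same way, with ``odd'' in place of ``even''. For $j=\dim\sigma-1$, these are the even and the odd facets.

\begin{lemma}\label{l.cyclic}
The set $\cyc\sigma$ is a $(\dim\sigma)$-lens. For $j<\dim\sigma$, we have $d_j^\pm\cyc\sigma=\bigcup_{\rho\in\sigma_j^\pm}\cyc\rho$.
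\end{lemma}

\begin{proof}
Put $R=\cyc\sigma$. It is fiberwise convex and proper over $T$. The conditions on $f^\pm_{j+1}$ for $j\geq\dim\sigma$ hold because $\pi_j$ is injective on $R$.

Let $j<\dim\sigma$. For a $j$-face $\rho$, there is a function $a_\rho$, affine in $x_1,\dots,x_j$ and smooth in $T$, such that
\[
(x_{j+1}-a_\rho)(\gamma(u))=(-1)^j\prod_{l\in\rho}(u-t_l)~.
\]
If $\rho\in\sigma_j^+$, the right side is non-positive at every vertex of $\sigma$. So $x_{j+1}\leq a_\rho$ on $R$, with equality exactly on $\cyc\rho$.

Suppose the $t_i$ are distinct at a point of $T$. There, $R_{j+1}$ is a polytope whose vertices are in general position. Each of its upper facets is spanned by $j+1$ vertices, and by the displayed formula these form an element of $\sigma_j^+$. So the sets $\pi_j\cyc\rho$ with $\rho\in\sigma_j^+$ cover $R_j$. By passing to a limit, they also cover $R_j$ where the $t_i$ are not distinct.

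Therefore $f^+_{j+1}=\min_{\rho\in\sigma_j^+}a_\rho$, which is continuous, and $d_j^+R$ is as stated. Two points of $d_j^+R$ with the same image in $Z_j$ have the same value of $x_{j+1}$. So they lie in a common $\cyc\rho$, and are equal. The argument for $d_j^-R$ is symmetric.
\end{proof}

\begin{lemma}\label{l.functor}
The assignment $\sigma\mapsto\cyc\sigma$ extends to a functor $\cyc{-}\colon\cO_p\to\Lens(T)$. For $\alpha\colon[q]\to[p]$, its composite with $\cO_q\to\cO_p$ is $\langle-\rangle_{\alpha^*t}$.
\end{lemma}

\begin{proof}
Suppose the functor is defined on cells of dimension less than $n$. Let $\sigma$ be an $n$-face, and put $R=\cyc\sigma$. Composition of lenses is union. So, by Lemma~\ref{l.cyclic}, the image of the source of $\sigma$ is an $(n-1)$-lens $R'$ with $d^-_{n-1}R\subset R'\subset R$. The map $\pi_{n-1}$ is injective on $R'$ and carries $d^-_{n-1}R$ onto $R_{n-1}$. Hence $R'=d^-_{n-1}R$. The same holds for the target, so the functor extends by freeness.

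We compare the two functors on an $n$-face $\rho$ of $\Delta^q$, by induction on $n$. They agree on $\rho$ if $\alpha$ is injective on it. Otherwise, $\rho$ has the same image in $\cO_p$ as its source. The lens $\langle\rho\rangle_{\alpha^*t}$ is also equal to its $(n-1)$-source, since it is spanned by at most $n$ points in each fiber. So the two functors agree on $\rho$ by induction.
\end{proof}

\begin{definition}
A section of the sheaf $\cC_p$ of \bit{collared tangles} is a pair $(t,w)$. Here $t\in\cT_p(T)$, and $w\colon\cyc{\Delta^p}\to\cE$ is a continuous section with $w(\cyc\rho)\subset\cE^{\dim\rho}$ for each face $\rho$. Reindexing $t$ and restricting $w$ make $\cC_\bullet$ a simplicial sheaf.
\end{definition}

There are maps of simplicial sheaves
\begin{equation}\label{e.span}
\cQ_\bullet\longleftarrow\cC_\bullet\longrightarrow\cB(\cO_\bullet)~.
\end{equation}

The left map pulls $w$ back along $\gamma_t$. To see that this is defined, take a point of an open face $\rho$, and let $j+1$ be the number of distinct values $t_i$, for $i\in\rho$, at that point. The germ of $w$ at its image lies in $\cE^j$, and $\pi_j\gamma_t$ restricted to $\rho$ is a fiberwise submersion there. This gives the required transversality.

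The right map sends $(t,w)$ to $c\mapsto\overline{w|_{\cyc c}}$. Here $w|_{\cyc c}$ is a decoration, because $d_j^\pm\cyc c=\cyc{d_j^\pm c}$ is a union of sets $\cyc\rho$ with $\dim\rho\leq j$. Lemma~\ref{l.extend} shows that we obtain a section of $\cB(\cO_p)$. Lemma~\ref{l.functor} shows that the map is simplicial.

\subsection{Collars}

For a subcomplex $K\subset\Delta^p$, let $\cC(K)$ be the sheaf of continuous sections $w\colon\cyc K\to\cE$ with $w(\cyc\rho)\subset\cE^{\dim\rho}$ for each face $\rho$ of $K$, where $t$ is the constant tuple $(0,1,\dots,p)$.

\begin{prop}\label{p.collar}
Both maps $\cC(\Delta^p)\to\cC_p\to\cQ_p$ are equivalences.
\end{prop}

\begin{proof}
Let $\cT_p^\circ\subset\cT_p$ and $\cC_p^\circ\subset\cC_p$ be the subsheaves on which $t$ is strictly increasing.

{\bf Step (1):} \emph{The inclusion $\cC_p^\circ\subset\cC_p$ is an equivalence.} Let $(t,w)\in\cC_p(T)$, with $t$ strictly increasing near $A$. Extend $w$ to $\overline w$ by Lemma~\ref{l.extend}. The subsets $\overline w^{-1}(\cE^j)\subset Z$ are open. So $\overline w$ still restricts to a collared tangle when $t$ is perturbed slightly. Replace $t_i$ by $t_i+is\eta$, where $\eta\geq0$ is a small smooth function on $T$ that vanishes near $A$ and is positive wherever $t$ is not strictly increasing. Now apply Fact~\ref{f.MW}(2).

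{\bf Step (2):} \emph{Reformulation.} For strictly increasing $t$, the map $\pi_p\gamma_t$ embeds $T\times\Delta^p$ in $Z_p$. Each open $j$-face is the graph of a fiberwise affine map over an open subset of $Z_j$. Say that $W\in\cQ_p(T)$ is \emph{collared} at a point of an open $j$-face if, near that point, it is pulled back from $Z_j$ along $\pi_j$. The germ on $Z_j$ is then unique, and $W$ is collared at all nearby points. So $\cC_p^\circ$ is identified with the subsheaf of $\cT_p^\circ\times\cQ_p$ on which $W$ is collared everywhere.

We claim that any $(t,W)$ that is collared over a neighborhood of $A$ is concordant to a collared one, relative to $A$ and with $t$ fixed. Granting this, Fact~\ref{f.MW}(2) shows that $\cC_p^\circ\to\cT_p^\circ\times\cQ_p$ and $\cC(\Delta^p)\to\cQ_p$ are equivalences. By convexity, $\|\cT_p^\circ\|$ is contractible. The proposition then follows from Step (1).

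{\bf Step (3):} \emph{Proof of the claim.} We treat the proper faces one at a time, in order of increasing dimension. Let $\rho$ be an open $j$-face, and suppose $W$ is collared along all earlier faces. Use coordinates $(y,v)$ on $Z_p$, where $y\in Z_j$ and $v\in\RR^{p-j}$ is the displacement from the affine span of $\rho$. The barycentric coordinates that vanish on $\rho$ are fiberwise linear functions of $v$.

The set of points of $T\times\rho$ at which $W$ is not collared is closed in $T\times\overline\rho$ and disjoint from $A\times\rho$. Choose a smooth function $\chi(y)\in[0,1]$ that equals $1$ near this set. We take its support to be proper over $T$ and contained in $(T\smallsetminus A)\times\rho$. Choose a smooth function $\beta\colon[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. For a smooth function $\epsilon>0$ on $T$, put
\[
\phi_s(y,v):=\Bigl(y,~\bigl(1-s\,\chi(y)\,\beta(|v|/\epsilon)\bigr)v\Bigr)~.
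\]

For small $\epsilon$, the region $\{y\in\operatorname{supp}\chi,~|v|\leq\epsilon\}$ meets only the faces containing $\rho$. So $\phi_s$ preserves every closed face, and it is the identity near all earlier faces. In this region, the $y$-directions are tangent to every face, and $d\phi_s$ changes them by $O(\epsilon)$. Along $\rho$, the family $W$ is transverse to the $y$-directions. By openness of transversality, $\phi_s^*W$ is defined for all $s\in[0,1]$ once $\epsilon$ is small enough.

Let $y\in T\times\rho$. If $\chi=1$ near $y$, then $\phi_1(y',v)=(y',0)$ near $(y,0)$, so $\phi_1^*W$ is collared at $y$. Otherwise $W$ was already collared at $y$. Then so is $\phi_1^*W$, because $\phi_1$ fixes $\rho$ and commutes with $\pi_j$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}(1)}

The construction of the right map in~(\ref{e.span}) also gives maps $\cC(K)\to\cB(\cO(K))$, natural for inclusions of subcomplexes. We compose them with~(\ref{e.unit}).

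\begin{prop}\label{p.cells}
For each subcomplex $K\subset\Delta^p$, the map $\|\cC(K)\|\to\Map(\cO(K),\fBord^\xi(M))$ is an equivalence.
\end{prop}

\begin{proof}
The map~(\ref{e.unit}) is an equivalence for $P=D_n$ by definition. It is an equivalence for $P=\partial D_n$ by induction on $n$, using Fact~\ref{f.paste} and Lemma~\ref{l.lift}.

We use induction on the number of faces of $K$, the empty case being trivial. Write $K=K'\cup\sigma$ as in Fact~\ref{f.paste}. Let $\Omega\subset\RR^n$ be the interior of the $n$-simplex $\pi_n\cyc\sigma$, taken over a point. For $R=\cyc\sigma$, we have $R_i^\circ=T\times\pi_i\Omega$ for $i\leq n$. Consider the diagram of sheaves
\[
\begin{tikzcd}
\cC(K)\arrow[r]\arrow[d]&\cG_n^\Omega\arrow[r]\arrow[d,"\partial"]&\cG_n\arrow[d,"\partial"]\\
\cC(K')\arrow[r]&\partial\cG_n^\Omega\arrow[r]&\partial\cG_n~.
\end{tikzcd}
\]
The $t_i$ are distinct, so $\cyc{K'}\cap R=\cyc{\partial\sigma}$. For $n\geq1$, this is $d^-_{n-1}R\cup d^+_{n-1}R$ by Lemma~\ref{l.cyclic}. So Lemma~\ref{l.extend} shows that the left square is a pullback. By Lemma~\ref{l.lift}, the middle vertical map lifts concordances and the two right horizontal maps are equivalences. Hence the outer rectangle gives a homotopy pullback of representing spaces.

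This rectangle maps to the square obtained by applying $\Map(-,\fBord^\xi(M))$ to the first pushout of Fact~\ref{f.paste}. That square is also a pullback. The map of squares is an equivalence at $K'$, at $\partial D_n$, and at $D_n$. So it is an equivalence at $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(1)]
From~(\ref{e.span}) and~(\ref{e.unit}) we obtain maps of simplicial spaces
\[
\|\cQ_\bullet\|\longleftarrow\|\cC_\bullet\|\longrightarrow\Map\bigl(\cO_\bullet,\fBord^\xi(M)\bigr)~.
\]
The left map is an equivalence by Proposition~\ref{p.collar}. The right map is an equivalence by Propositions~\ref{p.collar} and~\ref{p.cells}. Lemma~\ref{l.smooth} identifies the left term with $\Bord^\xi_\bullet(M)$.

The right term is functorial for all functors between orientals. By the nerve theorem of \cite{GH}, the presheaves on orientals that satisfy their descent conditions are exactly the presheaves $\Map(-,X)$, for $X$ a flagged $(\infty,\infty)$-category.
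\end{proof}

\section{Invertible cells}\label{sec.invertible}

In this section we prove statements~(2) and~(4) of Theorem~\ref{thm.main}. We use two further results of Gepner and Heine.

\begin{fact}[\cite{GH}]\label{f.retract}
Every object of $\bTheta$ is a retract of an oriental. The classifying space of an oriental is contractible.
\end{fact}

\subsection{The classifying space}

\begin{lemma}\label{l.class}
For every flagged $(\infty,\infty)$-category $X$, there is a natural equivalence $|X|\simeq|\Map(\cO_\bullet,X)|$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the full subcategory of strict $\omega$-categories spanned by $\bTheta$ and the orientals. It suffices to show that $\bTheta^{\op}\to\mathcal J^{\op}$ and $\bDelta^{\op}\to\mathcal J^{\op}$ are final, since both spaces are then $\colim_{P\in\mathcal J^{\op}}\Map(P,X)$. By Quillen's Theorem A, we need the classifying space and the Street nerve of each $P\in\mathcal J$ to be contractible.

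By Fact~\ref{f.retract}, only the Street nerve of $\cO_p$ remains to be treated. Recall that $\cO_{q+1}$ is the join $\cO_0\star\cO_q$ \cite{AM}. Send $f\colon\cO_q\to\cO_p$ to the composite of $\cO_0\star f$ with the zeroth degeneracy $\cO_{p+1}\to\cO_p$. This extends the identity of the Street nerve over its cone.
\end{proof}

Together with Theorem~\ref{thm.main}(1) and~(\ref{e.AF}), this gives a natural equivalence
\begin{equation}\label{e.class}
\bigl|\fBord^\xi(M)\bigr|~\simeq~\cMap\bigl(M,\Th(\xi)\bigr)~.
\end{equation}

\subsection{Functors to $(\infty,r)$-categories}

\begin{lemma}\label{l.reverse}
Let $n\geq1$. Each component of $\|\cG_n\|$ contains a cell $W$ for which there is an $n$-cell $W^\dagger$ and an $(n+1)$-cell from $W^\dagger*_{n-1}W$ to an identity.
\end{lemma}

\begin{proof}
After scaling and translating $x_n$, we may assume that $1<x_n<2$ on $S_n(W)$. Let $W^\dagger$ be the pullback of $W$ along the reflection in $x_n$. Then $W^\dagger$ and $W$ are $(n-1)$-composable. Choose a smooth function $\lambda\colon\RR\to[0,4]$ that is $0$ for small arguments and $4$ for large ones, with $\lambda'>0$ wherever $0<\lambda<4$. Consider the map
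\[
\RR^{n+1}\longrightarrow\RR^n~,\qquad x\longmapsto\Bigl(x_1,\dots,x_{n-1},\sqrt{x_n^2+\lambda(x_{n+1})}\Bigr)~.
\]
It is a smooth submersion wherever its last coordinate lies in $(1,2)$. Near the image of any other point, $W$ is pulled back from $\RR^{n-1}$. So the pullback of $W$ is defined, and it is globular. Its $n$-source is $W^\dagger*_{n-1}W$, and its $n$-target is $d^+_{n-1}W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(2)]
Let $F\colon\fBord^\xi(M)\to X$ be a functor to an $(\infty,r)$-category. We claim that $F$ inverts all $n$-cells for $n\geq1$. This holds for $n>r$. Suppose it holds for $n+1$.

By Lemma~\ref{l.reverse} and univalence of $X$, the composite $F(W^\dagger)*_{n-1}F(W)$ lies in the component of an identity. So the image of every $n$-cell has an inverse on one fixed side. Applying this to $W^\dagger$ shows that $F(W^\dagger)$ has inverses on both sides. Hence $F(W^\dagger)$ is invertible, and so is $F(W)$. This proves the claim.

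By univalence and the Segal conditions, $X(D_0)\to X(\theta)$ is the inclusion of those components in which all cells of positive dimension are invertible. So the constant presheaf $X(D_0)$ is a subobject of $X$, and every $F$ factors through it. Therefore
\[
\Map\bigl(\fBord^\xi(M),X\bigr)\simeq\Map\bigl(|\fBord^\xi(M)|,X(D_0)\bigr)\simeq\Map\bigl(|\fBord^\xi(M)|,X\bigr)~.
\]
Now apply~(\ref{e.class}).
\end{proof}

\subsection{Univalence}

\begin{proof}[Proof of Theorem~\ref{thm.main}(4)]
Suppose $k=0$. A compact submanifold of $\Delta^p\times M$ is then the product of $\Delta^p$ with a union of components of $M$. So the simplicial space $\Bord^\xi_\bullet(M)$ is essentially constant. By statement~(1) and Fact~\ref{f.retract}, so is $\fBord^\xi(M)$. Hence it is univalent.

Suppose $k\geq1$. We construct an invertible cell that is not in the component of an identity.

{\bf The cell.} Choose $r$ such that $d:=r+\dim M-k$ is at least $5$. Let $\Sigma\subset\RR^{d+1}$ be the boundary of a smooth regular neighborhood of a finite $2$-complex with fundamental group $\ZZ/5$. Then $\pi_1\Sigma=\ZZ/5$, whose Whitehead group is nonzero \cite{Mi}. Choose an open embedding of $(\Sigma\times\RR)\times\RR^{k-1}$ into the interior of $\RR^r\times M$.

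By the realization of torsions and the $s$-cobordism theorem \cite{Mi}, there are consecutive $h$-cobordisms $V_1,\dots,V_4$, starting at $\Sigma$, with the following properties: $V_1$ has nonzero torsion, while $V_1\cup V_2$, $V_2\cup V_3$ and $V_1\cup\dots\cup V_4$ are products. Identify the last with $\Sigma\times[0,4]$. Choose a proper smooth function $u\colon\Sigma\times\RR\to\RR$, with regular values $0,1,2,3$, such that $u^{-1}[i-1,i]=V_i$ for $i=1,2,3$.

Let $\lambda\colon\RR\to\RR$ be smooth and locally constant outside a compact set, with $\lambda'\neq0$ wherever $\lambda$ takes a critical value of $u$. Then
\[
\Gamma(u,\lambda):=\bigl\{(y,0,x_{r+1})\mid u(y)=\lambda(x_{r+1})\bigr\}~\subset~(\Sigma\times\RR)\times\RR^{k-1}\times\RR
\]
is a submanifold of $\RR^{r+1}\times M$. Its defining equations frame its normal bundle, so a framed fiber of $\xi$ makes it an element of $\cG_{r+1}(\ast)$. It depends smoothly on $(u,\lambda)$. For $i=1,2,3$, let $\lambda_i$ rise from $i-1$ to $i$ with positive derivative on $(2i,2i+1)$, and be locally constant elsewhere. Put $\Gamma_i:=\Gamma(u,\lambda_i)$.

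{\bf Invertibility.} The composite $\Gamma_1*_r\Gamma_2$ is $\Gamma(u,\lambda)$, where $\lambda=\lambda_1+\lambda_2-1$. We deform it in three stages.
\begin{itemize}
\item Interpolate linearly from $\lambda$ to a function $\widetilde\lambda$ that rises from $0$ to $2$ with positive derivative on $(2,5)$, and is locally constant elsewhere.
\item Since $V_1\cup V_2$ is a product, it carries a function $\widetilde u$ without critical points that agrees with $u$ near its boundary and maps its interior to $(0,2)$. Extend $\widetilde u$ by $u$, and interpolate linearly from $u$ to $\widetilde u$. The values $0$ and $2$ stay regular, and $\widetilde\lambda'>0$ at all the values between them.
\item Every value in $[0,2]$ is now regular, so we may scale $\widetilde\lambda$ to $0$.
\end{itemize}
This is a concordance to the identity on $u^{-1}(0)$. So $\Gamma_1*_r\Gamma_2$ is invertible. In the same way, $\Gamma_2*_r\Gamma_3$ is invertible. By the two-out-of-six property, $\Gamma_1$ is invertible.

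{\bf Nontriviality.} Suppose $\Gamma_1$ lies in the component of an identity. By Fact~\ref{f.MW}(1), there is a concordance $H$ from $\Gamma_1$ to an element of $\cG_r(\ast)$. We show by induction that $d_j^\pm H$ is empty for $j<r$. Once its boundaries are empty, $d_j^\pm H$ is a proper submersion over the parameter line, and it is empty at $s=0$.

So, for large $L$, the part of $H$ with $|x_{r+1}|\leq L$ is a fiber bundle of compact cobordisms, by Ehresmann's theorem. Its fiber at $s=1$ is a product. Its fiber at $s=0$ is $V_1$ with collars attached. This contradicts the choice of $V_1$.
\end{proof}

\section{Reedy fibrancy}\label{sec.Reedy}

For a subcomplex $K\subset\Delta^p$, let $Y^k(K)$ and $Y^\xi(K)$ be the limits, over the faces $\sigma$ of $K$, of the topological spaces of compact codimension-$k$ and codimension-$\xi$ submanifolds of $\sigma\times M$. Theorem~\ref{thm.Reedy} asserts that $Y^\xi(\Delta^p)\to Y^\xi(\partial\Delta^p)$ is a Serre fibration.

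\subsection{Local sections}

The diffeomorphisms of $\Delta^p\times M$ that preserve every face act on $Y^k(K)$.

\begin{lemma}\label{l.sections}
For $W$ near a given $W_0\in Y^k(K)$, there is a face-preserving diffeomorphism $\Phi_W$ with $\Phi_W(W_0)=W$. It depends continuously on $W$, is supported in a fixed compact set, and is the identity for $W=W_0$.
\end{lemma}

\begin{proof}
We use induction on the number of faces. Write $K=K'\cup\sigma$, with $\sigma$ a maximal face. After applying the inverse of the diffeomorphism provided for $K'$, we may assume that $W=W_0$ over $K'$.

Fix a tubular neighborhood of $W_0$ in $\sigma\times M$, as a manifold with corners. In it, $W$ is the graph of a small section of the normal bundle that vanishes over $\partial\sigma$. Extend this section constantly along the fibers, and multiply by a fixed cutoff function equal to $1$ near the zero-section. We obtain a vector field $v$ on $\sigma\times M$ that is tangent to all faces and vanishes on $\partial\sigma\times M$. Its time-one flow carries $W_0$ to $W$ over $\sigma$.

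For $u\in\Delta^p$, let $u'$ be the tuple of barycentric coordinates indexed by $\sigma$, and let $|u'|$ be their sum. Extend $v$ to $\Delta^p\times M$ by the formula $\beta(|u'|)\,v(u'/|u'|,-)$, where $\beta$ is a smooth function that vanishes near $0$ and has $\beta(1)=1$. The extension is tangent to all faces, and it vanishes over those that do not contain $\sigma$. It depends continuously on $W$. Let $\Phi_W$ be its time-one flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Reedy}]
The map $Y^k(\Delta^p)\to Y^k(\partial\Delta^p)$ is equivariant. So it is locally trivial, by Lemma~\ref{l.sections}, and hence is a Serre fibration.

Consider a homotopy $\mathbb D^q\times I\to Y^\xi(\partial\Delta^p)$ with a lift of its initial value. First lift the underlying submanifolds. The result is a fiber bundle of compact manifolds with corners over $\mathbb D^q\times I$, which we trivialize as $\mathbb D^q\times I\times W$. Let $W'\subset W$ be the union of the faces lying over $\partial\Delta^p$. The fiberwise isomorphism from the normal bundle to $\xi$ is already given over
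\[
\mathbb D^q\times\bigl(\{0\}\times W\cup I\times W'\bigr)~.
\]
Such isomorphisms are the sections of a fiber bundle, and the inclusion of this subspace is an acyclic cofibration. So the isomorphism extends over $\mathbb D^q\times I\times W$, which gives the required lift.
\end{proof}

\end{document}
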